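\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{definition}{Definition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
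\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}
\DeclareMathOperator{\Slice}{\mathsf{Slice}}
\DeclareMathOperator{\Acute}{\mathsf{Acute}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Nielsen realisation]{Nielsen realisation and Gepner points for silting-discrete categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Lai ask whether a finite group of autoequivalences of a triangulated category fixes a stability condition, and whether a group which is finite modulo shifts fixes one up to the action of $\IC$. We answer both questions positively when all bounded t-structures have algebraic hearts, as happens for the derived category of any silting-discrete algebra. Moreover, the fixed loci are contractible. In particular, every root of a shift functor on such a category has a Gepner point. The main tool deforms a slicing into a stability condition, given a central charge whose phases are wrong by less than a right angle.
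\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

\noindent
In \cite{Br1}, Bridgeland attached to a triangulated category $\sT$ a complex manifold $\Stab(\sT)$ of stability conditions. It carries commuting actions of the autoequivalence group $\Aut(\sT)$ and of $\IC$, and the first of these is often compared with the action of a mapping class group on Teichm\"uller space. Kerckhoff's solution \cite{Ke} of the Nielsen realisation problem says that a finite group of mapping classes always has a fixed point. Writing $\Sigma$ for the suspension, Fan and Lai \cite{FL} pose two categorical versions of this problem:
\begin{itemize}
\item Does every finite subgroup of $\Aut(\sT)$ fix a point of $\Stab(\sT)$?
\item Does every finite subgroup of $\Aut(\sT)/\ext{\Sigma^2}$ fix a point of $\Stab(\sT)/\IC$?
\end{itemize}
They give positive answers for curves, twisted abelian surfaces, generic twisted K3 surfaces and K3 surfaces of Picard number one, and for standard autoequivalences of surfaces.

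The second question is the stronger one. For an autoequivalence with $\Phi^p\cong\Sigma^q$, it asks for a stability condition on which $\Phi$ raises all phases by $q/p$. This is a `Gepner point' in the sense of Toda \cite{To}. The basic example, for the Auslander--Reiten translation of a Dynkin quiver, is due to Kajiura, Saito and Takahashi \cite{KST}.

We settle both questions for the following class of categories. An abelian category is called \emph{algebraic} if it has finite length and finitely many simple objects up to isomorphism. We call $\sT$ \emph{t-finite} if it has a bounded t-structure, and the heart of each of its bounded t-structures is algebraic. The bounded derived category of a silting-discrete algebra is t-finite by \cite{PSZ} or \cite{AMY}. This covers Dynkin quivers and representation-finite symmetric algebras \cite{Ai}, derived-discrete algebras of finite global dimension \cite{BPP2}, and contraction algebras of threefold flops \cite{Au}. The 2-Calabi--Yau categories of ADE type are t-finite as well \cite{HW}.

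The first step is to find an invariant slicing. We use the averaging of t-structures by extension closure of their aisles, which Broomhead, Pauksztello and Ploog \cite{BPP1} introduced in order to construct invariant t-structures. They showed that it is always possible for Dynkin quivers, and that it can fail for Euclidean ones.

\begin{introtheorem} \label{thm:average}
In a t-finite category, the extension closure of the aisles of finitely many bounded t-structures is the aisle of a bounded t-structure.
\end{introtheorem}

This is an easy induction, and related lattice properties are known; see \cite{Gu}. The real difficulty is that a slicing need not admit any compatible central charge. However, the first Fourier coefficient of the length functions of its hearts is a canonical central charge which is nearly compatible. Let us call a central charge $Z$ and a slicing $\cQ$ an \emph{acute pair} if there is a $c>0$ such that
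\[ \re\big(e^{-i\pi\psi}Z(t)\big)\geq c\norm{t} \qquad\text{for all $\psi\in\IR$ and $t\in\cQ(\psi)$,} \]
where $\norm{t}$ is the norm of the class of $t$ in the Grothendieck group. Acute pairs can be `straightened'. Below, $d$ denotes Bridgeland's metric on slicings.

\begin{introtheorem} \label{thm:straighten}
Let $(Z,\cQ)$ be an acute pair on a t-finite category. Then there is a unique stability condition $(Z,\cP)$ with $d(\cP,\cQ)<\half$, and it depends continuously on $(Z,\cQ)$.
\end{introtheorem}

The closest earlier statement is the deformation theorem \cite[Theorem 7.1]{Br1}; see also \cite{Ba}. That theorem starts from a stability condition. We have to start from a bare slicing, and we need to allow all errors of phase below $\half$. Together, Theorems~\ref{thm:average} and \ref{thm:straighten} lead to our main result.

\begin{introtheorem} \label{thm:main}
Let $\sT$ be t-finite. The following are equivalent for a subgroup $G\subseteq\Aut(\sT)$:
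\begin{enumerate}
\item[(a)] $G$ acts on $\Stab(\sT)/\IC$ through a finite group;
\item[(b)] $G$ fixes a point of $\Stab(\sT)/\IC$;
\item[(c)] the fixed locus of $G$ in $\Stab(\sT)/\IC$ is non-empty and contractible.
\end{enumerate}
If $G$ is finite, then its fixed locus in $\Stab(\sT)$ is non-empty and contractible. In particular, both questions of Fan and Lai have a positive answer for $\sT$.
\end{introtheorem}

For the trivial group, Theorem~\ref{thm:main} says that $\Stab(\sT)$ is contractible. For silting-discrete categories this was proved in \cite{PSZ} and \cite{AMY}, building on work of Qiu and Woolf \cite{QW}; our argument does not use those contractibility results. The use of joins has precedents in Garside theory. Dehornoy \cite{De} takes the join of a finite orbit to exclude torsion, Bessis \cite{Be1} treats periodic elements by subdividing the Garside element, and Haettel \cite{Ha} obtains contractible spaces from lattices with an $\IR$-action. Theorem~\ref{thm:straighten} is what transfers such order-theoretic arguments to the complex manifold $\Stab(\sT)$.

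In the last section we apply Theorem~\ref{thm:main} to Gepner points and to hyperplane arrangements. The t-finiteness hypothesis is used throughout, and we make no claim about the two questions for other categories.


\section{Preliminaries} \label{sec:prelim}

\noindent
All subcategories are full, additive and closed under isomorphisms. A \emph{t-structure} on a triangulated category $\sT$ is a pair $(\sX,\sY)$ of subcategories with $\Sigma\sX\subseteq\sX$, $\Sigma^{-1}\sY\subseteq\sY$ and $\Hom(\sX,\sY)=0$, such that each $t\in\sT$ lies in a triangle $x\to t\to y\to\Sigma x$ with $x\in\sX$ and $y\in\sY$. It is determined by its \emph{aisle} $\sX$, since $\sY=\sX^\perp$. Its \emph{heart} is $\sX\cap\Sigma\sY$. We call $\sX$ a \emph{bounded aisle} if $\bigcup_n\Sigma^n\sX=\bigcup_n\Sigma^n\sY=\sT$.

\begin{setup}
From now on, $\sT$ is a non-zero, essentially small, t-finite triangulated category. Its Grothendieck group $K$ is free of finite rank, since the simple objects of any bounded heart form a basis. We fix a norm on $K\otimes\IR$, and give $\Hom(K,\IC)$ the operator norm.
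\end{setup}

\noindent
We use the following notation:

\medskip\noindent
\begin{tabular}{@{}p{0.12\textwidth}@{}p{0.88\textwidth}@{}}
$\ext{\sC}$, & the closure of a class of objects $\sC$ under extensions, \\
$\ell_\sH$, & the homomorphism $K\to\IZ$ which takes the value $1$ on each simple object of the bounded heart $\sH$, \\
$\Slice(\sT)$, & the set of slicings of $\sT$, as recalled below.
\end{tabular}

\medskip\noindent
A non-zero object of $\sH$ has non-zero class in $K$, and there is a constant $C_\sH$ such that
\begin{equation} \label{eq:length}
\norm{t}\leq C_\sH\,\ell_\sH(t) \qquad\text{for all } t\in\sH .
\end{equation}
A bounded aisle is the extension closure of the non-negative suspensions of finitely many simple objects. Hence any two bounded aisles $\sX,\sX'$ satisfy $\Sigma^n\sX'\subseteq\sX$ for $n\gg0$.

\subsection{Tilting}

Let $\sX$ be a bounded aisle with heart $\sH$ and cohomology functor $H^0$. A \emph{torsion class} $\cT\subseteq\sH$ is a subcategory closed under quotients and extensions. Since $\sH$ has finite length, $\cT$ is part of a torsion pair $(\cT,\cF)$. We shall use the following fact; see \cite[Proposition I.2.1]{HRS} and \cite[Lemma 1.1.2]{Po}.

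\begin{itemize}
\item[(T)] The map $\sU\mapsto\sU\cap\sH$ is an isomorphism from the poset of aisles $\sU$ with $\Sigma\sX\subseteq\sU\subseteq\sX$ to the poset of torsion classes in $\sH$. The aisle corresponding to $\cT$ is
\[ \ext{\Sigma\sX,\cT}=\{t\in\sX \mid H^0(t)\in\cT\}. \]
It is bounded, with heart $\ext{\Sigma\cF,\cT}$.
\end{itemize}

\subsection{Slicings and stability conditions}

A \emph{slicing} $\cP$ consists of subcategories $\cP(\phi)$, for $\phi\in\IR$, such that $\cP(\phi+1)=\Sigma\cP(\phi)$, that $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$, and that each $t\neq0$ has a finite Harder--Narasimhan (HN) filtration whose factors lie in $\cP(\phi_1),\ldots,\cP(\phi_r)$ with $\phi_1>\cdots>\phi_r$. The extreme phases are written $\phi^+_\cP(t)$ and $\phi^-_\cP(t)$.

For an interval $I$, put $\cP(I)=\ext{\cP(\phi)\mid\phi\in I}$. Then $\cP(>\phi)$ and $\cP(\geq\phi)$ are bounded aisles, with hearts $\cP((\phi,\phi+1])$ and $\cP([\phi,\phi+1))$. The distance between two slicings is
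\[ d(\cP,\cQ)=\sup_{t\neq0}\,\max\big\{\,|\phi^+_\cP(t)-\phi^+_\cQ(t)|,\ |\phi^-_\cP(t)-\phi^-_\cQ(t)|\,\big\}. \]
Equivalently, $d(\cP,\cQ)\leq\eps$ if and only if
\begin{equation} \label{eq:distance}
\cQ(>\phi+\eps)\subseteq\cP(>\phi)\subseteq\cQ(>\phi-\eps) \qquad\text{for all }\phi\in\IR .
\end{equation}
Indeed, these inclusions express the bound for $\phi^-$, and their right orthogonals express the bound for $\phi^+$. Since bounded aisles are comparable up to suspension, $d$ is finite. So $\Slice(\sT)$ is a metric space.

A \emph{stability condition} $\sigma=(Z,\cP)$ consists of a slicing and a \emph{central charge} $Z\in\Hom(K,\IC)$ with $Z(t)\in\IR_{>0}e^{i\pi\phi}$ for $0\neq t\in\cP(\phi)$. The support property, which is part of the definition in \cite{FL}, is automatic here by Lemma~\ref{lem:finite}. The set $\Stab(\sT)$ of stability conditions is topologised as a subspace of $\Hom(K,\IC)\times\Slice(\sT)$. We need three results of Bridgeland.

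\begin{itemize}
\item[(B1)] If $\sH$ is an algebraic bounded heart and $\im Z>0$ on its non-zero objects, then there is a stability condition $(Z,\cP)$ with $\cP((0,1])=\sH$. A stability condition is determined by $Z$ and $\cP((0,1])$. See \cite[Propositions 2.4 and 5.3]{Br1}.
\item[(B2)] Two stability conditions $(Z,\cP)$ and $(Z,\cP')$ with $d(\cP,\cP')<1$ are equal. See \cite[Lemma 6.4]{Br1}.
\item[(B3)] The map $\Stab(\sT)\to\Hom(K,\IC)$ is a local homeomorphism. See \cite[Theorem 1.2]{Br1}, or \cite{Ba} for the formulation using the support property.
\end{itemize}

For $r\in\IR$, the \emph{rotated} slicing $\cP^r$ is given by $\cP^r(\phi)=\cP(\phi+r)$. An autoequivalence $g$ and a number $\lambda\in\IC$ act on $\sigma=(Z,\cP)$ by
\[ g\sigma=(Z\circ g^{-1},\,g\cP), \qquad \sigma\cdot\lambda=(e^{-i\pi\lambda}Z,\,\cP^{\re\lambda}). \]
The two actions commute, the action of $\IC$ is free, and $\Sigma\sigma=\sigma\cdot1$. Fix an object $t\neq0$. Each $\IC$-orbit contains exactly one point with $\norm{Z}=1$ and $\phi^+_\cP(t)=0$, and both quantities are continuous. This gives a $\IC$-equivariant homeomorphism
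\begin{equation} \label{eq:product}
\Stab(\sT)\cong\IC\times\big(\Stab(\sT)/\IC\big).
\end{equation}

\begin{lemma} \label{lem:finite}
For any slicing $\cP$, a bounded interval contains only finitely many $\phi$ with $\cP(\phi)\neq0$. For any stability condition $(Z,\cP)$, there is a $c>0$ such that $|Z(t)|\geq c\norm{t}$ for all $\phi\in\IR$ and $t\in\cP(\phi)$.
\end{lemma}

\begin{proof}
Let $\phi\in\IR$. The heart $\cP((\phi,\phi+1])$ is the extension closure of finitely many objects $s$, each with $\phi^-_\cP(s)>\phi$. So $\cP((\phi,\phi+\eta))=0$ for some $\eta>0$. In the same way, the heart $\cP([\phi-1,\phi))$ gives $\cP((\phi-\eta,\phi))=0$ for some $\eta>0$. Thus the phases which occur have no accumulation point.

For the second claim, choose $\phi$ with $\cP(\phi)=0$. Then $\im(e^{-i\pi\phi}Z)$ is positive on the simple objects of $\sH=\cP((\phi,\phi+1])$, so on $\sH$ it is bounded below by a positive multiple of $\ell_\sH$. Every semistable object is a shift of an object of $\sH$, and we conclude by \eqref{eq:length}.
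\end{proof}


\section{Joins of slicings and Theorem~\ref{thm:average}} \label{sec:join}

\noindent
In this section we average bounded aisles by a finite sequence of tilts. Applying this at every phase gives a join operation on slicings.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
It is enough to treat two bounded aisles $\sX$ and $\sX'$. Put $\sU=\ext{\sX,\sX'}$ and choose $n\geq0$ with $\Sigma^n\sX'\subseteq\sX$. We use induction on $n$. If $n=0$, then $\sU=\sX$.

Suppose $n\geq1$. Let $\sH$ be the heart of $\sX$, and put
\[ \cT=\{m\in\sH \mid \Sigma^{-1}m\in\sU\}. \]
This is closed under extensions. An exact sequence $0\to k\to m\to q\to0$ in $\sH$ gives a triangle $\Sigma^{-1}m\to\Sigma^{-1}q\to k\to m$ with $k\in\sX\subseteq\sU$, so $\cT$ is also closed under quotients. By (T), $\sX_1=\ext{\sX,\Sigma^{-1}\cT}$ is a bounded aisle, and clearly $\sX\subseteq\sX_1\subseteq\sU$.

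Let $t\in\Sigma^n\sX'\subseteq\sX$. Rotating its truncation triangle gives
\[ \Sigma^{-1}t\to\Sigma^{-1}H^0(t)\to t'\to t \qquad\text{with } t'\in\Sigma\sX\subseteq\sU . \]
As $\Sigma^{-1}t\in\Sigma^{n-1}\sX'\subseteq\sU$, we find $H^0(t)\in\cT$, that is, $\Sigma^{-1}t\in\sX_1$. Hence $\Sigma^{n-1}\sX'\subseteq\sX_1$. By induction, $\sU=\ext{\sX_1,\sX'}$ is a bounded aisle.
\end{proof}

\begin{proposition} \label{prop:join}
For slicings $\cP$ and $\cQ$ there is a unique slicing $\cP\vee\cQ$ with
\[ (\cP\vee\cQ)(>\phi)=\ext{\cP(>\phi),\cQ(>\phi)} \qquad\text{for all }\phi\in\IR . \]
The operation $\vee$ is associative and commutative, and it commutes with autoequivalences and rotations. Moreover,
\[ d(\cP\vee\cQ,\cP'\vee\cQ')\leq\max\{d(\cP,\cP'),\,d(\cQ,\cQ')\}. \]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:average}, each $\sX(\phi)=\ext{\cP(>\phi),\cQ(>\phi)}$ is a bounded aisle. These aisles decrease with $\phi$ and satisfy $\sX(\phi+1)=\Sigma\sX(\phi)$. By Lemma~\ref{lem:finite}, they are constant on the intervals $[a_j,a_{j+1})$ of a locally finite partition of $\IR$, which we may take to be invariant under $\phi\mapsto\phi+1$.

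Define the slice of phase $a_j$ to be $\sX(a_{j-1})\cap\sX(a_j)^\perp$, and let all other slices be zero. The first two axioms for a slicing are clear. If $t\in\sX(a_{j-1})$ has truncation triangle $x\to t\to y\to\Sigma x$ with respect to $\sX(a_j)$, then $y$ lies in the slice of phase $a_j$. Repeating this with $x$ produces an HN filtration of $t$, which is finite by boundedness. So we have a slicing, and its aisles are the $\sX(\phi)$.

A slicing is determined by its aisles. This gives uniqueness and the formal properties, and the inequality follows from \eqref{eq:distance}.
\end{proof}

\begin{example} \label{ex:A2}
Let $\sT=\Db(\kk A_2)$ for a field $\kk$. Its indecomposable objects can be labelled $x_j$, for $j\in\IZ$, so that there are Auslander--Reiten triangles $x_{j-1}\to x_j\to x_{j+1}\to\Sigma x_{j-1}$. Then $\Sigma x_j=x_{j+3}$, and the Serre functor $S$ sends $x_j$ to $x_{j+1}$.

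Let $\cQ$ be the slicing in which $x_0,x_1,x_2$ have phase $0$. In the join of $\cQ$, $(S\cQ)^{-1/3}$ and $(S^2\cQ)^{-2/3}$, the object $x_j$ has phase $j/3$. So $S$ rotates this join by $1/3$.

There is also a slicing in which $x_0,x_1$ have phase $0$ and $x_2$ has phase $\half$. It belongs to no stability condition, because $Z(x_2)=Z(x_1)-Z(x_0)$ would be real.
\end{example}


\section{Straightening acute pairs and Theorem~\ref{thm:straighten}} \label{sec:straighten}

\noindent
We say that a complex number \emph{has phase in} an interval $I$ if it lies in $\IR_{>0}e^{i\pi\phi}$ for some $\phi\in I$. In particular, such a number is non-zero.

\begin{definition}
A pair $(Z,\cQ)\in\Hom(K,\IC)\times\Slice(\sT)$ is \emph{acute with constant $c>0$} if
\[ \re\big(e^{-i\pi\psi}Z(t)\big)\geq c\norm{t} \qquad\text{for all $\psi\in\IR$ and $t\in\cQ(\psi)$.} \]
The corresponding \emph{error} is the number $\eps\in[0,\half)$ with $\cos(\pi\eps)=c/\norm{Z}$. We write $\Acute(\sT)$ for the subspace of all acute pairs.
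\end{definition}

Since $|Z(t)|\leq\norm{Z}\norm{t}$, the charge $Z(t)$ has phase in $[\psi-\eps,\psi+\eps]$ whenever $0\neq t\in\cQ(\psi)$. For a fixed slicing $\cQ$, the charges $Z$ making $(Z,\cQ)$ acute form a convex set. By Lemma~\ref{lem:finite}, we have $\Stab(\sT)\subseteq\Acute(\sT)$.

\begin{lemma} \label{lem:open}
Every acute pair has a neighbourhood in $\Hom(K,\IC)\times\Slice(\sT)$ consisting of acute pairs whose errors are bounded by a single number $\eps<\half$.
\end{lemma}

\begin{proof}
Let $(Z,\cQ)$ be acute with constant $c$, and choose $\eta>0$ with $\eta(1+\pi\norm{Z})\leq c/2$. Suppose $\norm{Z'-Z}\leq\eta$ and $d(\cQ,\cQ')\leq\eta$. An object $t\in\cQ'(\psi)$ has HN factors $t_j\in\cQ(\psi_j)$ with $|\psi_j-\psi|\leq\eta$, and so
\[ \re\big(e^{-i\pi\psi}Z'(t_j)\big)\geq\re\big(e^{-i\pi\psi_j}Z(t_j)\big)-\eta(1+\pi\norm{Z})\norm{t_j}\geq\tfrac{c}{2}\norm{t_j}. \]
Summing over $j$ shows that $(Z',\cQ')$ is acute with constant $c/2$. As $\norm{Z'}\leq\norm{Z}+\eta$, the errors are bounded away from $\half$.
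\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straighten}]
Uniqueness follows from (B2). Let $\eps$ be the error of $(Z,\cQ)$. For $\phi\in\IR$, put
\[ y_\phi=\im(e^{-i\pi\phi}Z)\colon K\to\IR, \qquad \sH_\phi=\cQ((\phi-\half,\phi+\half]). \]
Call $\phi$ \emph{generic} if $\cQ(\phi+\half)=0$ and $y_\phi(v)\neq0$ for every $v\in K$ with $Z(v)\neq0$. This excludes only countably many values, and it is invariant under $\phi\mapsto\phi+1$. For generic $\phi$, consider the torsion class defined by the linear form $y_\phi$, as in \cite{BKT}:
\[ \cT_\phi=\{m\in\sH_\phi \mid y_\phi(q)\geq0 \text{ for all quotients $q$ of $m$ in $\sH_\phi$}\}. \]
Let $\cF_\phi$ be its torsion-free class. By (T), we get a bounded aisle $\sU_\phi=\ext{\cQ(>\phi+\half),\cT_\phi}$ with heart $\sA_\phi=\ext{\Sigma\cF_\phi,\cT_\phi}$. Note that $\sU_{\phi+1}=\Sigma\sU_\phi$. The $\sU_\phi$ will be the aisles of $\cP$. There are five steps, in which $\phi$ and $\phi'$ always denote generic values.

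\medskip\noindent
\begin{tabular}{@{}p{0.1\textwidth}@{}p{0.9\textwidth}@{}}
Step 1: & If $0\neq m\in\cT_\phi$, then $Z(m)$ has phase in $[\phi,\,\phi^+_\cQ(m)+\half)$. \\
Step 2: & The form $y_\phi$ is positive on non-zero objects of $\sA_\phi$, and $\cQ(>\phi+\eps)\subseteq\sU_\phi\subseteq\cQ(\geq\phi-\eps)$. \\
Step 3: & If $\phi<\phi'$, then $\sU_{\phi'}\subseteq\sU_\phi$. \\
Step 4: & There is a stability condition $(Z,\cP)$ with $d(\cP,\cQ)\leq\eps$. \\
Step 5: & It depends continuously on $(Z,\cQ)$.
\end{tabular}

\medskip\noindent
\emph{Step 1.}
We use induction on the number of HN factors of $m$ with respect to $\cQ$. Put $\psi=\phi^+_\cQ(m)$, so that $|\psi-\phi|<\half$. Let $m_1\in\cQ(\psi)$ be the first HN factor. It is a subobject of $m$ in $\sH_\phi$, and $m'=m/m_1$ lies in $\cT_\phi$.

By acuteness, $Z(m_1)$ has phase in $I=(\psi-\half,\psi+\half)$. If $m'\neq0$, then by induction $Z(m')$ has phase in $[\phi,\psi+\half)\subseteq I$. The numbers with phase in $I$ form an open half-plane, so $Z(m)=Z(m_1)+Z(m')$ has phase in $I$. Finally, $I\subseteq(\phi-1,\phi+1)$, so the inequality $y_\phi(m)\geq0$ forces this phase to be at least $\phi$.

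\medskip\noindent
\emph{Step 2.}
For $0\neq m\in\cT_\phi$, Step~1 gives $Z(m)\neq0$. Hence $y_\phi(m)>0$, as $\phi$ is generic. Suppose that $y_\phi(m)\geq0$ for some $0\neq m\in\cF_\phi$, and choose such an $m$ of minimal length. Then $y_\phi$ is negative on all proper non-zero subobjects of $m$, and therefore non-negative on all quotients of $m$. So $m\in\cT_\phi\cap\cF_\phi=0$, a contradiction. Thus $y_\phi$ is positive on the non-zero objects of $\cT_\phi$ and of $\Sigma\cF_\phi$, and hence on those of $\sA_\phi$.

The subcategory $\cQ((\phi+\eps,\phi+\half))$ of $\sH_\phi$ is closed under quotients. The charges of its non-zero objects have phase in $(\phi,\phi+1)$, so it is contained in $\cT_\phi$. This gives the first inclusion. Similarly, $y_\phi$ is negative on the non-zero objects of $\cQ((\phi-\half,\phi-\eps))$. So the last HN factor of an object of $\cT_\phi$, being a quotient, has phase at least $\phi-\eps$. This gives the second inclusion.

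\medskip\noindent
\emph{Step 3.}
Generic values are dense and $\eps<\half$, so we may assume $\phi<\phi'\leq\phi+\half-\eps$. Then Step~2 and the definition of $\sU_{\phi'}$ give
\[ \cQ(>\phi+\half)\subseteq\cQ(>\phi'+\eps)\subseteq\sU_{\phi'}\subseteq\cQ(>\phi'-\half)\subseteq\cQ(>\phi-\half). \]
By (T), $\cT'=\sU_{\phi'}\cap\sH_\phi$ is a torsion class in $\sH_\phi$, and it suffices to show $\cT'\subseteq\cT_\phi$.

Let $0\neq m\in\cT'$. Then $m\in\cQ((\phi'-\half,\phi+\half))\subseteq\sH_{\phi'}$, and so $m\in\sU_{\phi'}\cap\sH_{\phi'}=\cT_{\phi'}$. By Step~1, $Z(m)$ has phase in $[\phi',\phi+1)$. In particular, $y_\phi(m)>0$. Since $\cT'$ is closed under quotients in $\sH_\phi$, it follows that $\cT'\subseteq\cT_\phi$.

\medskip\noindent
\emph{Step 4.}
Fix a generic $\phi_0$. The heart $\sA_{\phi_0}$ is algebraic, because $\sT$ is t-finite. By Step~2, we can apply (B1) to this heart and the charge $e^{-i\pi\phi_0}Z$. After rotating back, we obtain a stability condition $(Z,\cP)$ with $\cP(>\phi_0)=\sU_{\phi_0}$.

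Let $\phi\in(\phi_0,\phi_0+1)$ be generic. By Step~3, $\Sigma\sU_{\phi_0}\subseteq\sU_\phi\subseteq\sU_{\phi_0}$. So $\sU_\phi$ corresponds to a torsion pair $(\cT',\cF')$ in $\sA_{\phi_0}$, and $\sA_\phi=\ext{\Sigma\cF',\cT'}$. By Step~2, $y_\phi$ is positive on the non-zero objects of $\cT'$ and negative on those of $\cF'$.

Now take HN filtrations with respect to $\cP$. The last factor of a non-zero object of $\cT'$ lies in $\cT'$, so its phase exceeds $\phi$. Dually, the first factor of a non-zero object of $\cF'$ has phase less than $\phi$. Thus $\cT'\subseteq\cP((\phi,\phi_0+1])$ and $\cF'\subseteq\cP((\phi_0,\phi])$. The right-hand sides also form a torsion pair in $\sA_{\phi_0}$, so both inclusions are equalities. Hence $\cP(>\phi)=\sU_\phi$. By periodicity this holds for all generic $\phi$.

The inclusions of Step~2 and the density of generic values now give $|\phi^-_\cP(t)-\phi^-_\cQ(t)|\leq\eps$ for all $t\neq0$. This is condition \eqref{eq:distance}, so $d(\cP,\cQ)\leq\eps$.

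\medskip\noindent
\emph{Step 5.}
Let $(Z_0,\cP_0)$ be the stability condition obtained from an acute pair $(Z_0,\cQ_0)$. By (B3), there is a continuous family of stability conditions $(Z,\cP_Z)$, defined for $Z$ near $Z_0$, with $\cP_{Z_0}=\cP_0$. By Lemma~\ref{lem:open}, all pairs $(Z,\cQ)$ near $(Z_0,\cQ_0)$ have error at most some $\eps<\half$. If $(Z,\cP)$ is obtained from such a pair, then
\[ d(\cP,\cP_Z)\leq\eps+d(\cQ,\cQ_0)+\eps+d(\cP_0,\cP_Z). \]
On a smaller neighbourhood the right-hand side is less than $1$, so that $\cP=\cP_Z$ by (B2).
\end{proof}

We call $(Z,\cP)$ the \emph{straightening} of $(Z,\cQ)$. By uniqueness, straightening is a retraction $\Acute(\sT)\to\Stab(\sT)$ which commutes with autoequivalences and with the action of $\IC$.


\section{Invariant central charges and Theorem~\ref{thm:main}} \label{sec:main}

\noindent
We first prove a version of Theorem~\ref{thm:main} in which the angles of rotation are prescribed.

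\begin{setup} \label{set:twist}
Let $G\subseteq\Aut(\sT)$ be a subgroup and $\rho\colon G\to\IR$ a homomorphism. The \emph{twisted action} of $G$ on central charges and on slicings is
\[ g\star Z=e^{i\pi\rho(g)}Z\circ g^{-1}, \qquad g\star\cQ=(g\cQ)^{-\rho(g)}. \]
We denote fixed loci for this action by a superscript $\rho$. Thus $\Stab(\sT)^\rho$ consists of those $\sigma$ for which $g\sigma=\sigma\cdot\rho(g)$ for all $g\in G$.
\end{setup}

Given a slicing $\cQ$, let $\ell_\phi$ be the length function of the heart $\sH_\phi=\cQ((\phi-\half,\phi+\half])$. By Lemma~\ref{lem:finite}, it is a step function of $\phi$. We define
\[ Z_\cQ=\int_0^1 e^{i\pi\phi}\,\ell_\phi\,d\phi\ \in\Hom(K,\IC). \]
Since $\ell_{\phi+1}=-\ell_\phi$, the integrand has period $1$. So we may integrate over any interval of length $1$ instead.

\begin{lemma} \label{lem:fourier}
The pair $(Z_\cQ,\cQ)$ is acute. If $\cQ$ is fixed by the twisted action, then so is $Z_\cQ$.
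\end{lemma}

\begin{proof}
Up to suspension there are only finitely many hearts $\sH_\phi$, so one constant $C$ serves in \eqref{eq:length} for all of them. An object $t\in\cQ(\psi)$ lies in $\sH_\phi$ whenever $|\phi-\psi|<\half$. Hence
\[ \re\big(e^{-i\pi\psi}Z_\cQ(t)\big)=\int_{\psi-1/2}^{\psi+1/2}\cos\big(\pi(\phi-\psi)\big)\,\ell_\phi(t)\,d\phi\geq\frac{2}{\pi C}\norm{t}. \]
If $\cQ$ is fixed, then $g\sH_\phi=\sH_{\phi+\rho(g)}$, and so $\ell_{\phi+\rho(g)}\circ g=\ell_\phi$. A change of variable in the integral gives $Z_\cQ\circ g=e^{i\pi\rho(g)}Z_\cQ$.
\end{proof}

For the join computed in Example~\ref{ex:A2}, this formula assigns the charge $\frac{3}{\pi}e^{i\pi j/3}$ to $x_j$. In that case the pair is already a stability condition, namely the Gepner point of the $A_2$ quiver.

\begin{theorem} \label{thm:twisted}
In Setup~\ref{set:twist}, suppose that some slicing has a finite orbit under the twisted action. Then $\Stab(\sT)^\rho$ is non-empty and contractible.
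\end{theorem}

\begin{proof}
We show in turn that $\Slice(\sT)^\rho$, $\Acute(\sT)^\rho$ and $\Stab(\sT)^\rho$ are non-empty and contractible.

\medskip\noindent
\emph{Step 1. Slicings.}
By Proposition~\ref{prop:join}, the join $\cQ_0$ of a finite orbit is fixed, and $\Slice(\sT)^\rho$ is closed under joins and rotations. For $\cQ\in\Slice(\sT)^\rho$, put $\delta=d(\cQ,\cQ_0)$ and
\[ h(\cQ,s)=\cQ\vee\cQ_0^{(1-2s)\delta} \qquad\text{for } 0\leq s\leq1 . \]
The map $h$ is continuous by Proposition~\ref{prop:join}. By \eqref{eq:distance},
\[ \cQ_0^{\delta}(>\phi)\subseteq\cQ(>\phi)\subseteq\cQ_0^{-\delta}(>\phi) \qquad\text{for all }\phi\in\IR. \]
So $h(\cQ,0)=\cQ$ and $h(\cQ,1)=\cQ_0^{-\delta}$. Following $h$ by the homotopy $(\cQ,s)\mapsto\cQ_0^{-(1-s)\delta}$ contracts $\Slice(\sT)^\rho$ to the point $\cQ_0$.

\medskip\noindent
\emph{Step 2. Acute pairs.}
By Lemmas~\ref{lem:fourier} and \ref{lem:open}, each $\cQ\in\Slice(\sT)^\rho$ has an open neighbourhood $V_\cQ$ in $\Slice(\sT)^\rho$ such that $(Z_\cQ,\cQ')\in\Acute(\sT)^\rho$ for all $\cQ'\in V_\cQ$. As $\Slice(\sT)^\rho$ is a metric space, there is a locally finite partition of unity $(\chi_\cQ)$ subordinate to this cover. Put
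\[ W(\cQ')=\sum_\cQ\chi_\cQ(\cQ')\,Z_\cQ . \]
The fibres of the projection $\Acute(\sT)^\rho\to\Slice(\sT)^\rho$ are convex. Hence $\cQ'\mapsto(W(\cQ'),\cQ')$ is a continuous section, and linear interpolation in the fibres is a deformation retraction onto its image. So $\Acute(\sT)^\rho$ is non-empty and contractible, by Step~1.

\medskip\noindent
\emph{Step 3. Stability conditions.}
Straightening commutes with the twisted action. By Theorem~\ref{thm:straighten}, it therefore restricts to a continuous retraction $\Acute(\sT)^\rho\to\Stab(\sT)^\rho$. A retract of a non-empty contractible space is non-empty and contractible.
\end{proof}

Taking $G$ to be trivial shows that $\Stab(\sT)$ is contractible. We use its connectedness in the next proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(a)\implies(c)$:
We claim that an autoequivalence $g$ which acts trivially on $\Stab(\sT)/\IC$ acts on $\Stab(\sT)$ as a power of $\Sigma$. Write $g\sigma=\sigma\cdot\lambda(\sigma)$. By (B3), the eigenvectors of $g$ in $\Hom(K,\IC)$ fill a non-empty open set. So $g$ acts on the lattice $K$ by a scalar, which must be $\pm1$. Therefore $\lambda(\sigma)\in\IZ$. The function $\lambda$ is continuous by \eqref{eq:product}, hence constant, and the claim follows.

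Let $\Gamma$ be the group of homeomorphisms of $\Stab(\sT)$ generated by $G$ and $\Sigma$. By (a) and the claim, $\Sigma$ generates an infinite cyclic central subgroup of $\Gamma$ of some finite index $n$. The transfer to this subgroup is the homomorphism $\gamma\mapsto\gamma^n$. So the equation $\gamma^n=\Sigma^{n\rho(\gamma)}$ defines a homomorphism $\rho\colon\Gamma\to\frac1n\IZ$ with $\rho(\Sigma)=1$. We also write $\rho$ for the induced homomorphism on $G$.

The action $\sigma\mapsto(\gamma\sigma)\cdot(-\rho(\gamma))$ of $\Gamma$ is trivial on $\Sigma$, so its orbits are finite. In particular, the slicing of any stability condition has a finite orbit under the twisted action of $G$. By Theorem~\ref{thm:twisted}, $\Stab(\sT)^\rho$ is non-empty and contractible.

If $g\in G$ and $g\sigma=\sigma\cdot\lambda$, then $\sigma\cdot n\lambda=g^n\sigma=\sigma\cdot n\rho(g)$, and so $\lambda=\rho(g)$. Thus $\Stab(\sT)^\rho$ is the full preimage of the fixed locus $(\Stab(\sT)/\IC)^G$. By \eqref{eq:product}, it is homeomorphic to $\IC\times(\Stab(\sT)/\IC)^G$, which proves (c).

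\smallskip
$(c)\implies(b)$: This is clear.

\smallskip
$(b)\implies(a)$:
Suppose that $G$ fixes the $\IC$-orbit of $\sigma=(Z,\cP)$. Then $G$ permutes the hearts $\cP((\phi,\phi+1])$. Up to suspension there are finitely many of these, by Lemma~\ref{lem:finite}, and each has finitely many simple objects. So $G$ has a subgroup $G_0$ of finite index with the following property: for each $g\in G_0$, some $g'=\Sigma^kg$ preserves $\cP((0,1])$ and fixes the isomorphism class of each of its simple objects.

Such a $g'$ acts trivially on $K$, so it fixes $\sigma$ by (B1) and preserves all central charges. Its fixed locus in $\Stab(\sT)$ is closed, and it is open by (B3). By connectedness, $g'$ acts trivially on $\Stab(\sT)$. Hence $G_0$ acts trivially on $\Stab(\sT)/\IC$.

\smallskip
For finite $G$, apply Theorem~\ref{thm:twisted} with $\rho=0$. This proves the statement about $\Stab(\sT)$ and answers the first question. The preimage in $\Aut(\sT)$ of a finite subgroup of $\Aut(\sT)/\ext{\Sigma^2}$ satisfies (a), which answers the second.
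\end{proof}


\section{Gepner points and eigenspace arrangements} \label{sec:gepner}

\noindent
For an autoequivalence $\Phi$ and a number $r\in\IR$, we write
\[ \Stab(\sT)^{\Phi,r}=\{\sigma \mid \Phi\sigma=\sigma\cdot r\}, \qquad
   V(\Phi,r)=\{Z\in\Hom(K,\IC) \mid Z\circ\Phi=e^{i\pi r}Z\}. \]
The elements of the first set are the \emph{Gepner points} of type $(\Phi,r)$. Their central charges lie in the eigenspace $V(\Phi,r)$.

\begin{corollary} \label{cor:gepner}
Let $\sT$ be t-finite, and suppose that $\Phi^p\cong\Sigma^q$ with $p\geq1$. Then $\Stab(\sT)^{\Phi,q/p}$ is non-empty and contractible. In particular, $e^{i\pi q/p}$ is an eigenvalue of $\Phi$ on $K\otimes\IC$.
\end{corollary}

\begin{proof}
Setting $\rho(\Phi)=q/p$ defines a homomorphism on the group generated by $\Phi$, because $q=0$ if $\Phi$ has finite order. The twisted action of $\Phi^p$ is trivial, so Theorem~\ref{thm:twisted} applies.
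\end{proof}

\subsection*{Application}

In several examples, $\Stab(\sT)$ is a covering space of the complement of a hyperplane arrangement. This holds for derived categories of contraction algebras by \cite{AW}. Each autoequivalence with a Gepner point then cuts out another aspherical arrangement.

\begin{corollary} \label{cor:aspherical}
Let $\sT$ be t-finite. Suppose that the central charge defines a covering map $\Stab(\sT)\to\Omega$, where $\Omega\subseteq\Hom(K,\IC)$ is the complement of finitely many linear hyperplanes. If there is a Gepner point of type $(\Phi,r)$, for instance if $\Phi^p\cong\Sigma^q$ and $r=q/p$, then $\Omega\cap V(\Phi,r)$ is non-empty and aspherical. Its universal cover is $\Stab(\sT)^{\Phi,r}$.
\end{corollary}

\begin{proof}
As $\IC$ acts freely, the existence of a Gepner point shows that $\rho(\Phi)=r$ defines a homomorphism on the group generated by $\Phi$. The slicing of that point is fixed by the twisted action. So $\Stab(\sT)^{\Phi,r}$ is contractible by Theorem~\ref{thm:twisted}.

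The space $\Omega'=\Omega\cap V(\Phi,r)$ is a non-empty complement of complex hyperplanes, hence connected. The map $\sigma\mapsto(\Phi\sigma)\cdot(-r)$ is an automorphism of the restriction of the covering to $\Omega'$. Its fixed locus $\Stab(\sT)^{\Phi,r}$ is therefore open and closed in that restriction, and so is itself a covering space of $\Omega'$.
\end{proof}

\begin{example}
Let $f$ be the minimal resolution of a Kleinian singularity, and let $\sT$ be the category of bounded complexes of coherent sheaves annihilated by $Rf_*$. This is the 2-Calabi--Yau category of the corresponding ADE type. By the classification of its bounded t-structures in \cite{HW}, it is t-finite. The group $K$ is the root lattice. Let $W$ be the Weyl group and $\Omega$ the complement of the root hyperplanes.

By \cite[Theorem 1.1]{Br2}, a connected component of $\Stab(\sT)$ is a regular covering of $\Omega/W$, and its deck transformations are induced by products of spherical twists. These act on $K$ through $W$. We have seen that this component is all of $\Stab(\sT)$.

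Let $w\in W$ be a regular element, meaning that $Z\circ w=e^{i\pi r}Z$ for some $Z\in\Omega$ and $r\in\IR$. Choose $\sigma$ with central charge $Z$. Then $\sigma$ and $\sigma\cdot r$ have the same image in $\Omega/W$, so $\Phi\sigma=\sigma\cdot r$ for some product of twists $\Phi$. Since $W$ acts freely on $\Omega$, the functor $\Phi$ acts on $K$ as $w$. By Corollary~\ref{cor:aspherical}, the intersection of $\Omega$ with the $e^{i\pi r}$-eigenspace of $w$ is aspherical.

These intersections are the reflection arrangement complements for the centralisers of regular elements, and their asphericity is part of a theorem of Bessis \cite{Be2}. A regular element of order $4$ in type $E_8$ gives the group $G_{31}$, which required a separate treatment there. Corollary~\ref{cor:aspherical} proves these cases by a single argument.
\end{example}


\begin{thebibliography}{BPP2}

\bibitem[AMY]{AMY} T.~Adachi, Y.~Mizuno, D.~Yang: \emph{Discreteness of silting objects and t-structures in triangulated categories}, Proc. London Math. Soc. 118 (2019).

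\bibitem[Ai]{Ai} T.~Aihara: \emph{Tilting-connected symmetric algebras}, Algebr. Represent. Theory 16 (2013).

\bibitem[Au]{Au} J.~August: \emph{On the finiteness of the derived equivalence classes of some stable endomorphism rings}, Math. Z. 296 (2020).

\bibitem[AW]{AW} J.~August, M.~Wemyss: \emph{Stability conditions for contraction algebras}, Forum Math. Sigma 10 (2022).

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer, P.~Tingley: \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES 120 (2014).

\bibitem[Ba]{Ba} A.~Bayer: \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. 375 (2019).

\bibitem[Be1]{Be1} D.~Bessis: \emph{Garside categories, periodic loops and cyclic sets}, arXiv:math/0610778.

\bibitem[Be2]{Be2} D.~Bessis: \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).

\bibitem[Br1]{Br1} T.~Bridgeland: \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).

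\bibitem[Br2]{Br2} T.~Bridgeland: \emph{Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009).

\bibitem[BPP1]{BPP1} N.~Broomhead, D.~Pauksztello, D.~Ploog: \emph{Averaging t-structures and extension closure of aisles}, J. Algebra 394 (2013), arXiv:1208.5691.

\bibitem[BPP2]{BPP2} N.~Broomhead, D.~Pauksztello, D.~Ploog: \emph{Discrete derived categories II: the silting pairs CW complex and the stability manifold}, J. London Math. Soc. 93 (2016).

\bibitem[De]{De} P.~Dehornoy: \emph{Gaussian groups are torsion free}, J. Algebra 210 (1998).

\bibitem[FL]{FL} Y.-W.~Fan, K.-W.~Lai: \emph{Categorical Nielsen realization problems for generic K3 surfaces}, arXiv:2302.12663.

\bibitem[Gu]{Gu} E.~Gupta: \emph{$d$-term silting objects, torsion classes, and cotorsion classes}, preprint (2024).

\bibitem[Ha]{Ha} T.~Haettel: \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, Algebr. Geom. Topol. 24 (2024).

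\bibitem[HRS]{HRS} D.~Happel, I.~Reiten, S.~O.~Smal{\o}: \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).

\bibitem[HW]{HW} W.~Hara, M.~Wemyss: \emph{Spherical and semibrick classifications}, arXiv:2205.11552.

\bibitem[KST]{KST} H.~Kajiura, K.~Saito, A.~Takahashi: \emph{Matrix factorizations and representations of quivers II: type ADE case}, Adv. Math. 211 (2007).

\bibitem[Ke]{Ke} S.~Kerckhoff: \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983).

\bibitem[PSZ]{PSZ} D.~Pauksztello, M.~Saor\'in, A.~Zvonareva: \emph{Contractibility of the stability manifold for silting-discrete algebras}, Forum Math. 30 (2018).

\bibitem[Po]{Po} A.~Polishchuk: \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).

\bibitem[QW]{QW} Y.~Qiu, J.~Woolf: \emph{Contractible stability spaces and faithful braid group actions}, Geom. Topol. 22 (2018).

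\bibitem[To]{To} Y.~Toda: \emph{Gepner type stability conditions on graded matrix factorizations}, Algebr. Geom. 1 (2014).

\end{thebibliography}

\end{document}
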